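# Nonlinear dynamical systems and general orthogonal polynomials: convergence of the linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski's linearization of analytic dynamical systems by classical orthogonal polynomials is extended to general orthogonal polynomials on a bounded interval, and its finite sections are shown to converge. Suppose that the system leaves a cube forward invariant and that the weights are positive almost everywhere. Then the sections converge uniformly on every finite time interval, at the geometric rate of best polynomial approximation. No smoothness of the weights is needed, and no smallness or nonresonance condition on the system. For arbitrary weights, convergence for all such systems along a set of cutoffs of density one holds if and only if the weights are regular on $[-1,1]$ in the sense of Stahl and Totik. A regular measure is constructed for which infinitely many cutoffs must be omitted.

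## I. Introduction

Koopman [1] in 1931 and Carleman [2] in 1932 found two ways of replacing a nonlinear system of ordinary differential equations by an infinite linear one. In 1997 Kowalski [3] unified them. He showed that classical orthogonal polynomials turn an analytic system into a Schrödinger-like or Schrödinger equation with a boson Hamiltonian. His reduction is algebraic. To compute with it one must cut off the occupation numbers, and [3] does not discuss whether the resulting finite sections converge.

For Carleman's monomials this question has been studied extensively. The convergence theorems require a restricted time horizon, or small data together with stability, conservation or nonresonance conditions [4–7]. Some restriction is unavoidable, since the Carleman sections diverge even for $\dot x=x-x^3$. For Hermite polynomials, Engel, Smith and Parker [8] treated weak nonlinearities, and Tanaka and Fujii [9] treated a class of divergence-free systems that preserve the weight. Legendre sections are used in computations [10].

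The sections are also Galerkin approximations of a transport equation. The standard energy method for these [11] works when $\operatorname{div}(w\mathbf F)/w$ is bounded below, where $w$ is the weight and $\mathbf F$ the vector field. This covers the Legendre weight on an invariant cube. It fails in general for the Chebyshev weight and for weights with jumps or interior zeros. Čukarska *et al.* [12] recently stressed that Galerkin truncation can destroy the semigroup bound needed for convergence of trajectories.

In discrete time there are error bounds for polynomial approximations of the Koopman operator itself [13,14]. The closest in spirit is due to Wormell [14], who treated analytic expanding circle maps with analytic weights by comparing the weighted projection with Fourier truncation in Hardy norms. We use a comparison of this kind too.

The purpose of this paper is to determine for which weights on a bounded interval the linearization converges. For analytic systems on an invariant cube of any dimension, we prove the following.

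1. For weights positive almost everywhere, the sections converge at all times, at the best geometric rate that polynomials of the same degree can achieve.
2. For regular measures the same holds along a set of cutoffs of density one, independent of the system. For weights, regularity is also necessary.
3. For some regular measure, infinitely many cutoffs are exponentially unstable.

The main step is an energy estimate on Bernstein ellipses, in a norm built from the first discarded polynomial.

Section II defines the sections. Section III proves statements 1 and 2, and Section IV proves statement 3. Section V gives examples, including systems without an invariant cube and the Schrödinger form of the equations. Two calculations are placed in the appendices.

## II. Polynomial linearization and its finite sections

Let $Q=[-1,1]^k$. We call a function *analytic* if it is holomorphic in a complex neighbourhood of $Q$. Consider the system

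$$\dot{\mathbf x}=\mathbf F(\mathbf x),\tag{2.1}$$

with $\mathbf F$ analytic and real on $Q$. We call it *admissible* if

$$x_jF_j(\mathbf x)\le0\quad\text{whenever }\mathbf x\in Q,\ x_j=\pm1.\tag{2.2}$$

By Nagumo's invariance criterion, this means that the flow $\varphi_t$ maps $Q$ into itself for $t\ge0$.

For analytic functions $g$ and $c$, put

$$L=\mathbf F\cdot\nabla+c,\qquad g_t(\mathbf x)=e^{\int_0^tc(\varphi_s\mathbf x)\,ds}\,g(\varphi_t\mathbf x).\tag{2.3}$$

Then $\partial_tg_t=Lg_t=(Lg)_t$ on $Q$. The basic case is $c=0$. The term $c$ is needed for the Schrödinger equation in Section V C.

Let $\mu_1,\dots,\mu_k$ be probability measures with infinite support in $[-1,1]$, and let $\mu$ be their product. Let $p_{\mathbf n}$, $\mathbf n\in\mathbf Z_+^k$, be the products of their orthonormal polynomials. Expanding $Lp_{\mathbf n}$ in this basis gives, formally, a linear system for $y_{\mathbf n}=(p_{\mathbf n})_t(\mathbf x)$:

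$$\dot y_{\mathbf n}=\sum_{\mathbf m}M_{\mathbf{nm}}y_{\mathbf m},\qquad M_{\mathbf{nm}}=\int(Lp_{\mathbf n})\,p_{\mathbf m}\,d\mu,\qquad y_{\mathbf n}(0)=p_{\mathbf n}(\mathbf x).\tag{2.4}$$

For Jacobi weights and $c=0$ this is Eq. (4.65) of [3]. With monomials and Taylor coefficients instead, it is Carleman's system.

The *section of order $N$* keeps only the indices whose components are all less than $N$. Let $V_N$ be the space of polynomials of degree less than $N$ in each variable. Let $P_N$ be the orthogonal projection of $L^2(\mu)$ onto $V_N$, and set $L_N=P_NL|_{V_N}$. The solution of the section is $y_{\mathbf n}=(e^{tL_N}p_{\mathbf n})(\mathbf x)$. Its approximation to $g_t(\mathbf x)$ is therefore

$$\sum_{\max n_j<N}y_{\mathbf n}(t)\int gp_{\mathbf n}\,d\mu=(e^{tL_N}P_Ng)(\mathbf x).\tag{2.5}$$

The choice $c=0$, $g=x_j$ gives the trajectory. We measure the error uniformly in time and in the initial point:

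$$\varepsilon_N(T)=\max_{0\le t\le T}\ \max_Q\,|e^{tL_N}P_Ng-g_t|.\tag{2.6}$$

Write $x_j=\frac12(z_j+z_j^{-1})$ with $|z_j|\ge1$, and let

$$\Omega_\rho=\{\mathbf x\in\mathbf C^k:\ |z_1\cdots z_k|<\rho\}.\tag{2.7}$$

Define $\rho(T)\le\infty$ as the supremum of those $\rho$ for which the functions $g_t$, $0\le t\le T$, extend holomorphically to $\Omega_\rho$ with a common bound.

This number always exceeds 1. Indeed, suppose that $\mathbf F,c,g$ are bounded and holomorphic within distance $\delta$ of $Q$, and that $\mathbf F$ has Lipschitz constant $\Lambda$ there. By Gronwall's inequality, a complex solution starting within $\delta e^{-\Lambda T}$ of $Q$ stays within $\delta$ of $Q$ up to time $T$. Hence

$$\log\rho(T)\ge \mathrm{const}\cdot e^{-\Lambda T}>0.\tag{2.8}$$

## III. Convergence of the linearization and regular measures

### A. General orthogonal polynomials

For a single measure on $[-1,1]$, write the recurrence as

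$$xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad 0<a_n\le1.\tag{3.1}$$

The monic polynomial $\pi_n=a_1\cdots a_n\,p_n$ has all its zeros in $(-1,1)$. We call the measure *regular* if

$$(a_1\cdots a_n)^{1/n}\to\tfrac12.\tag{3.2}$$

This is Stahl–Totik regularity with support $[-1,1]$. We use three published facts.

* For a regular measure, the normalized zero counting measures of $p_n$ converge weakly to $d\omega=dx/(\pi\sqrt{1-x^2})$ [15].
* For a regular measure, $n^{-1}\sum_{l=1}^n(|a_l-\frac12|+|b_l|)\to0$ [16].
* If the absolutely continuous part has density positive almost everywhere on $[-1,1]$, then $a_n\to\frac12$ and $b_n\to0$ (Rakhmanov's theorem [17]).

Measures with $a_n\to\frac12$ and $b_n\to0$ form the *Nevai class*. They are regular.

Assume from now until the end of Section III D that all $\mu_j$ are regular. Let $d_n$ be the sum of $|a_n-\frac12|+|b_n|$ over the $k$ measures, with $d_n=0$ for $n\le0$. The bounded nonnegative sequence $\sum_{l\in\mathbf Z}2^{-|l|}d_{N+l}$ tends to zero in the Cesàro sense. By the Koopman–von Neumann lemma [18], it tends to zero along a set $S$ of density one. For each measure we then have

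$$a_{N+l}\to\tfrac12,\qquad b_{N+l}\to0\qquad(N\in S,\ N\to\infty)\tag{3.3}$$

for every fixed integer $l$. In the Nevai class we take $S$ to be all positive integers. Limits in Sections III B–D are taken along $S$.

### B. A scalar product adapted to the cutoff

Let $E_\eta$ be the closed polyellipse $\{|z_j|\le e^\eta\text{ for all }j\}$, and let $|f|_\eta$ be the maximum of $|f|$ on it. Thus $E_0=Q$.

Fix a small $\eta>0$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to normalized Lebesgue measure on the torus $z_j=e^{\eta+i\theta_j}$. Below, $C$ denotes constants independent of $\eta$ and $N$. The terms $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$. They may depend on $\eta$, but not on the function $f$.

Define

$$W_N=\prod_{j=1}^k\frac{z_j^N}{2^N\pi_N^{(j)}(x_j)},\qquad (f,h)_N=(W_Nf,W_Nh),\qquad\|f\|_N=\|W_Nf\|.\tag{3.4}$$

Each factor of $W_N$ equals $\prod_y(1-2yz^{-1}+z^{-2})^{-1}$, where $y$ runs over the zeros of $\pi_N$. It is holomorphic and nonzero for $1<|z|\le\infty$. Since $\int\log(1-2yz^{-1}+z^{-2})\,d\omega(y)=0$, the distribution of the zeros gives

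$$\log W_N=o(N),\qquad z_j\partial_{z_j}\log W_N=o(N),\tag{3.5}$$

locally uniformly for $|z_1|,\dots,|z_k|>1$. By Cauchy's formula, every $f$ holomorphic near $E_\eta$ therefore satisfies

$$e^{-o(N)}|f|_{\eta/2}\le\|f\|_N\le e^{o(N)}|f|_\eta.\tag{3.6}$$

The reason for choosing (3.4) is that $P_N$ is almost orthogonal in this scalar product. Let $\Pi_N$ be the orthogonal projection onto the Fourier modes $e^{i\mathbf n\cdot\boldsymbol\theta}$, $\mathbf n\in\mathbf Z^k$, with all $n_j<N$. In Appendix A we deduce from (3.3) that

$$W_NP_Nf=(\Pi_N+K_N)W_Nf,\qquad\|K_N\|\to0,\tag{3.7}$$

where the last norm is the operator norm on $L^2$ of the torus. In particular,

$$\|P_Nf\|_N\le(1+o(1))\|f\|_N,\qquad|P_Nf|_{\eta/2}\le e^{o(N)}|f|_\eta.\tag{3.8}$$

### C. The energy estimate

Let $f$ be a polynomial of degree at most $N$ in each variable, and put $u=W_Nf$. Set

$$D_j=z_j\partial_{z_j}=-i\partial_{\theta_j},\qquad\sigma_j=\frac{F_j}{\sqrt{x_j^2-1}},\qquad\sqrt{x_j^2-1}=\tfrac12(z_j-z_j^{-1}).$$

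Then $L=\sum_j\sigma_jD_j+c$, and (3.5) gives

$$\Big\|W_NLf-\sum_j\sigma_jD_ju\Big\|=o(N)\|u\|.\tag{3.9}$$

Write $D_j=D_j^+-D_j^-$, where $D_j^\pm$ is the Fourier multiplier $\max(\pm n_j,0)$. We claim that

$$\|D_j^+u\|\le N\|u\|,\qquad\|D_j^-u\|=o(N)\|u\|.\tag{3.10}$$

The first bound holds because $W_N$ is holomorphic at infinity, so that $u$ has no modes with $n_j>N$.

For the second, note that $f$ is invariant under $z_j\mapsto z_j^{-1}$. Its $L^2$ norm therefore does not increase when the $j$th radius is reduced from $e^\eta$ to $e^{\eta/2}$. By (3.5), the norm of $u$ increases by at most a factor $e^{o(N)}$. In terms of Fourier coefficients,

$$\sum_{\mathbf n}|\hat u_{\mathbf n}|^2e^{-\eta n_j}\le e^{o(N)}\|u\|^2.$$

For each $\delta>0$ it follows that

$$\|D_j^-u\|^2\le\Big(\delta^2N^2+e^{o(N)}\sup_{l>\delta N}l^2e^{-\eta l}\Big)\|u\|^2=(\delta^2N^2+o(1))\|u\|^2.$$

This proves (3.10).

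The invariance of the cube enters through the inequality

$$\operatorname{Re}\sigma_j\le C_0\eta\quad\text{on the torus},\tag{3.11}$$

where $C_0\ge0$ is independent of $\eta$. It is proved in Appendix B. Put $\gamma=(C_0+1)\eta$. We can then write

$$\sigma_j=\gamma-s_j^2+i\operatorname{Im}\sigma_j,$$

with $s_j$ smooth, positive and independent of $N$.

We estimate the three corresponding contributions to $\operatorname{Re}(u,\sigma_jD_ju)$. The first is at most $\gamma N\|u\|^2$. The third is $O(1)\|u\|^2$, by integration by parts in $\theta_j$.

For the second, the function $\max(n,0)$ is 1-Lipschitz, so

$$\|[s_j,D_j^+]\|\le\sum_{\mathbf n}|n_j|\,|\hat s_{j,\mathbf n}|<\infty.$$

Together with (3.10), this gives

$$\operatorname{Re}(u,s_j^2D_ju)=(s_ju,D_j^+s_ju)+o(N)\|u\|^2\ge-o(N)\|u\|^2.$$

Returning to (3.9), we obtain

$$\operatorname{Re}(f,Lf)_N\le(C\eta+o(1))N\|f\|_N^2,\qquad\|Lf\|_N\le O(N)\|f\|_N.\tag{3.12}$$

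The derivation of (3.12) used regularity but not (3.3). It therefore holds as $N\to\infty$ through all integers, which we shall need in Section IV.

Now let $f\in V_N$, so that $\Pi_Nu=u$. By (3.7),

$$(f,L_Nf)_N=(f,Lf)_N+(u,K_NW_NLf).$$

By (3.12), the last term is $o(N)\|f\|_N^2$. Hence

$$\|e^{tL_N}f\|_N\le e^{(C\eta+o(1))Nt}\|f\|_N,\qquad t\ge0.$$

Combining this with (3.6) and (3.8), we find for every $f$ holomorphic near $E_\eta$ that

$$|e^{tL_N}P_Nf|_0\le e^{(C\eta T+o(1))N}|f|_\eta,\qquad0\le t\le T.\tag{3.13}$$

### D. The rate of convergence

Fix $1<\rho<\rho(T)$, and take $\eta$ so small that $4k\eta<\log\rho$. In the Cauchy integral for a Chebyshev coefficient of $g_t$, move the contour belonging to the largest index to $|z_j|=\rho$. This bounds the coefficient by a constant times $\rho^{-\max n_j}$, uniformly for $t\le T$. The Chebyshev partial sum $h_t\in V_N$ of $g_t$ thus satisfies

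$$|g_t-h_t|_{4\eta}\le\rho^{-N}e^{(4k\eta+o(1))N}.$$

Put $r_t=g_t-P_Ng_t=(1-P_N)(g_t-h_t)$. Apply (3.8) with $4\eta$ in place of $\eta$, and then Cauchy's estimate for derivatives. This gives

$$|r_t|_{2\eta}+|Lr_t|_\eta\le\rho^{-N}e^{(4k\eta+o(1))N}.\tag{3.14}$$

Since $\partial_tP_Ng_t=L_NP_Ng_t+P_NLr_t$, Duhamel's formula yields

$$g_t-e^{tL_N}P_Ng=r_t+\int_0^te^{(t-s)L_N}P_NLr_s\,ds.\tag{3.15}$$

By (3.13)–(3.15),

$$\limsup_{N\in S}\varepsilon_N(T)^{1/N}\le\rho^{-1}e^{(4k+CT)\eta}.$$

We let $\eta\to0$ and then $\rho\to\rho(T)$, and obtain the upper bound $1/\rho(T)$.

The opposite inequality follows from the classical argument of Bernstein and Walsh. Enumerate $S$ as $N_1<N_2<\cdots$. Density one implies $N_{i+1}/N_i\to1$. Suppose that some polynomials $f_{i,t}\in V_{N_i}$ approximate $g_t$ on $Q$ with error $O(\rho^{-N_i})$, uniformly for $t\le T$, where $\rho>1$.

For $f\in V_N$, Bernstein's inequality gives $|f(\mathbf x)|\le|z_1\cdots z_k|^N|f|_0$. Hence $\sum_i(f_{i+1,t}-f_{i,t})$ converges uniformly on $[0,T]\times\Omega_{\rho'}$ for each $1<\rho'<\rho$. It follows that $\rho\le\rho(T)$. This completes the proof of the main result.

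**Theorem 1.** *Let $\mu_1,\dots,\mu_k$ be regular. There is a set $S$ of density one, depending only on these measures, such that for every admissible system, all analytic $g,c$ and every $T>0$,*

$$\limsup_{N\in S}\varepsilon_N(T)^{1/N}=\frac1{\rho(T)}<1.\tag{3.16}$$

*No other choice of approximants from $V_N$ has a smaller geometric rate. If the measures are in the Nevai class, in particular if their densities are positive almost everywhere, then $S$ can be taken to be all positive integers.*

### E. Necessity of regularity

Suppose now that each $\mu_j$ has a nonzero absolutely continuous part. Suppose also that the sections converge, for all admissible systems and all analytic $g$, along a fixed set $S$ of density one. Taking $t=0$, we see that $P_Ng\to g$ uniformly for every analytic function $g$ of one variable, say $x_1$.

For $k\ge2$ this already follows from convergence of the trajectories. Consider

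$$\dot x_1=F(x_1),\qquad\dot x_2=g(x_1)-x_2,\qquad\dot x_j=0\quad(j>2),\tag{3.17}$$

where $F$ is admissible and $g$ is real with $|g|_0\le1$. This system is admissible. For $c=0$ and $N\ge2$ we have $L_Nx_2=P_Ng-x_2$, and so

$$e^{tL_N}x_2=e^{-t}x_2+\int_0^te^{s-t}e^{sL_N}P_Ng\,ds.\tag{3.18}$$

For $F=0$ the integral is $(1-e^{-t})P_Ng$. Convergence of the trajectories thus gives $P_Ng\to g$, and linearity removes the restrictions on $g$.

We continue in one variable. Apply the uniform boundedness principle to the bounded holomorphic functions inside $E_\eta$. It gives $|P_Ng|_0\le C_\eta|g|_\eta$ for polynomials $g$ and $N\in S$.

The Chebyshev polynomial $T_N$ satisfies $|T_N|_\eta\le e^{\eta N}$ and $T_N-P_NT_N=2^{N-1}\pi_N$. Since $\eta$ is arbitrary, the functions

$$\psi_N=N^{-1}\log|2^N\pi_N|$$

satisfy $\sup_{[-1,1]}\psi_N\le o(1)$ along $S$. Moreover $\int\psi_N\,d\omega=0$, because $\int\log|2(x-y)|\,d\omega(x)=0$ for $y\in[-1,1]$. Hence $\psi_N\to0$ in $L^1(\omega)$, and therefore in Lebesgue measure.

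The density of $\mu_1$ is bounded below by a positive constant on some set of positive Lebesgue measure. Consequently

$$e^{-o(N)}\le\int e^{2N\psi_N}d\mu_1=(2^Na_1\cdots a_N)^2\le e^{o(N)},\qquad N\in S.$$

The product $a_1\cdots a_n$ is nonincreasing, and $N_{i+1}/N_i\to1$. So (3.2) holds along all integers. The other variables are treated in the same way. With Theorem 1, this gives the following characterization.

**Theorem 2.** *Suppose that each $\mu_j$ is given by a weight, or more generally is not purely singular. The sections converge along a common set of density one, for all admissible systems, all analytic $g$ and all $T$, if and only if every $\mu_j$ is regular. For $k\ge2$, convergence for $c=0$ and $g=x_1,\dots,x_k$ already forces regularity.*

## IV. Exceptional cutoffs

We now show that the set $S$ cannot be omitted from Theorem 1. Take

$$k=1,\qquad c=0,\qquad F(x)=x^2(1-x^2),\qquad\sigma(x)=-x^2\sqrt{x^2-1}.\tag{4.1}$$

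### A. An auxiliary cubic

Let $\operatorname{Re}\lambda>0$, so that $\lambda^2\notin(-\infty,0]$. The polynomial $y^2(y-1)$ is nonpositive for real $y\le1$, and its critical values are $0$ and $-4/27$. Hence $y^2(y-1)=\lambda^2$ has three distinct roots, none in $(-\infty,1]$.

Put $y=x^2$. Since $\sigma$ is odd, the equation $\sigma(x)=\lambda$ has exactly three distinct roots outside $[-1,1]$. Let $R_\lambda$ be the monic cubic with these roots.

Take $\lambda=\epsilon-i\beta$ with $0<\beta<2/\sqrt{27}$, and let $\epsilon\downarrow0$. Just above the interval we have $\sigma=-iU$, where $U(x)=x^2\sqrt{1-x^2}$. The equation there reads $U=\beta+i\epsilon$.

The function $U$ crosses the level $\beta$ with positive derivative at two points of $(-1,1)$. Two roots of $R_\lambda$ approach these points from above. The third approaches a nonzero imaginary point, which corresponds to the negative root $y$.

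As $x$ traverses $[-1,1]$, each of the first two roots contributes an increment tending to $\pi$ to $\arg R_\lambda(x)$. The limiting contribution of the third has modulus less than $\pi$. So for some $\lambda_0$ with $\operatorname{Re}\lambda_0>0$, the total increment exceeds $\pi$.

The curve $R_{\lambda_0}((-1,1))$ then lies in no closed half-plane bounded by a line through $0$. Thus $0$ is an interior point of its convex hull. We can therefore choose a probability measure $\nu$ on finitely many points of $(-1,1)$, at least four, such that

$$\int R_{\lambda_0}\,d\nu=0.\tag{4.2}$$

For real $\lambda>0$, on the other hand, $R_\lambda$ is real and has no zero on $[-1,1]$. Hence $\int R_\lambda\,d\nu\ne0$ for such $\lambda$.

Let $J_\nu$ be the finite Jacobi matrix of $\nu$, so that $\|J_\nu\|<1$. Let $1,u_1,u_2,u_3$ be the first orthonormal polynomials of $\nu$.

### B. The measure

Long constant blocks are a familiar way of constructing regular measures (see, for example, [19]). Let $J_i$ be the Jacobi matrix of size $2^i$ with diagonal entries $0$ and off-diagonal entries $\frac12$. Its norm is $\cos(\pi/(2^i+1))$.

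Place the blocks $J_1,J_\nu,J_2,J_\nu,\dots$ along a diagonal. Join the $i$th copy of $J_\nu$ to its two neighbours by off-diagonal entries $\delta4^{-i}$. For small $\delta>0$, the norm of each block plus its adjacent joining entries is at most 1. The resulting Jacobi matrix then has norm at most 1, so its spectral measure $\mu$ is supported in $[-1,1]$.

Only $O(\log n)$ copies of $J_\nu$ occur before index $n$. Thus $\sum_{l\le n}\log(2a_l)=O(\log^2n)$, and $\mu$ is regular.

Let $m$ run over the indices of the first rows of the copies of $J_\nu$. Then $a_m\to0$. By (A.2), $a_mp_{m-1}/p_m\to0$ outside $[-1,1]$. The recurrence (3.1) now gives

$$p_{m+l}/p_m\to u_l,\qquad l=1,2,3,\tag{4.3}$$

locally uniformly outside $[-1,1]$.

### C. Unstable eigenvalues

Choose a closed disc $\mathcal D$ in the open right half-plane whose interior contains $\lambda_0$ and a real point. Take $\eta$ so small that the roots of $R_\lambda$, $\lambda\in\mathcal D$, lie outside $E_\eta$, and that $C\eta<\min_{\mathcal D}\operatorname{Re}\lambda$ in (3.12). All estimates below are uniform on $\mathcal D$.

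The norm $\|f\|_*=\|f/p_m\|$ is a constant multiple of $\|f\|_m$. By (3.12), for large $m$,

$$\|f\|_*\le O(1)\,\|(L/m-\lambda)f\|_*,\qquad\deg f\le m.\tag{4.4}$$

Define

$$\Phi_\lambda(f,v)=(L/m-\lambda)f+vp_m,\qquad\deg f\le m,\quad\deg v\le2.$$

Its values are polynomials of degree at most $m+3$. It therefore acts between spaces of the same dimension $m+4$. With $h=f/p_m$,

$$\frac{\Phi_\lambda(f,v)}{p_m}=\Big(\frac{Fp_m'}{mp_m}-\lambda\Big)h+\frac{Fh'}m+v.$$

The function $h$ is holomorphic outside $[-1,1]$, including at infinity. Hence $h$ and $h'$ are $O(1)\|f\|_*$ at the roots of $R_\lambda$. Also $Fp_m'/(mp_m)\to\sigma$, by (3.5). At each root $\xi$ of $R_\lambda$ we obtain

$$\big(\Phi_\lambda(f,v)/p_m\big)(\xi)=v(\xi)+o(1)\|f\|_*.\tag{4.5}$$

The left side is $O(1)\|\Phi_\lambda(f,v)\|_*$, because the quotient has a pole of order at most three at infinity. A quadratic is determined by its values at the three roots, so

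$$\|v\|\le O(1)\|\Phi_\lambda(f,v)\|_*+o(1)\|f\|_*.$$

Together with (4.4), this gives $\|f\|_*+\|v\|\le O(1)\|\Phi_\lambda(f,v)\|_*$ for large $m$. In particular, $\Phi_\lambda$ is invertible.

Solve $\Phi_\lambda(f_l,v_l)=p_{m+l}$ for $l=1,2,3$. By (4.3), the norms $\|f_l\|_*$ are bounded. By (4.5), $v_l$ converges to the remainder of $u_l$ on division by $R_\lambda$.

Let $\Delta_m(\lambda)$ be the determinant of the coefficient vectors of $v_1,v_2,v_3$. It is holomorphic and converges uniformly on $\mathcal D$. Its limit vanishes exactly when $R_\lambda\in\operatorname{span}(u_1,u_2,u_3)$, that is, when $\int R_\lambda\,d\nu=0$. The limit thus vanishes at $\lambda_0$ but not identically.

By Hurwitz's theorem, $\Delta_m$ has zeros $\lambda_m\to\lambda_0$. At such a zero, choose numbers $\alpha_l$, not all zero, with $\sum\alpha_lv_l=0$. For $f=\sum\alpha_lf_l$ we have

$$(L/m-\lambda_m)f=\sum_{l=1}^3\alpha_lp_{m+l}\ne0.$$

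Hence $f\ne0$. Applying $P_{m+1}$ gives

$$L_{m+1}f=m\lambda_mf.\tag{4.6}$$

Finally, fix $t>0$ and $0<\eta'<t\operatorname{Re}\lambda_0$. By Bernstein's inequality,

$$\frac{|e^{tL_{m+1}}f|_0}{|f|_{\eta'}}\ge e^{m(t\operatorname{Re}\lambda_m-\eta')}\to\infty.$$

The uniform boundedness principle supplies an analytic $g$ for which $|e^{tL_N}P_Ng|_0$ is unbounded. Passing to its real or imaginary part on the interval, we may take $g$ real.

The same argument applies to the integral operator in (3.18), which multiplies $f$ by $(e^{tm\lambda_m}-e^{-t})/(m\lambda_m+1)$. We have proved the following.

**Theorem 3.** *There is a regular measure $\mu$ such that, for $\dot x=x^2(1-x^2)$ and infinitely many $N$, the operator $L_N$ has an eigenvalue with real part at least $\kappa N$, where $\kappa>0$ is fixed. For each $t>0$, the sections at time $t$ are unbounded in the maximum norm for some real analytic $g$. With the measure $\mu\otimes\mu$, the same is true of the approximate trajectories of some admissible planar system.*

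## V. Examples

### A. A bistable system

The equation $\dot x=x-x^3$ is admissible, and

$$\varphi_t(x)=\frac{e^tx}{\sqrt{1+(e^{2t}-1)x^2}}.\tag{5.1}$$

Here $L$ does not lower the degree of a monomial, so the Carleman sections give the Taylor polynomials of (5.1) in $x$. For every $x\ne0$ they diverge once $t>\frac12\log(1+x^{-2})$.

The singularities of (5.1) are at $\pm i(e^{2t}-1)^{-1/2}$. Hence $\rho(T)=\sqrt{\coth(T/2)}$. For every weight positive almost everywhere, Theorem 1 with $g=x$ and $c=0$ gives

$$\limsup_{N\to\infty}\varepsilon_N(T)^{1/N}=\sqrt{\tanh(T/2)}\qquad\text{for all }T>0.\tag{5.2}$$

The convergence is uniform on $[-1,1]$, which contains all three equilibria.

### B. Systems without an invariant cube

Let $\mathbf F$ be analytic and real, but not necessarily admissible. Let $\mathbf x(t)$, $0\le t\le T$, be a solution in the open cube. For a polynomial or entire field, rescaling brings any compact trajectory segment into this position.

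Put $\chi=\prod_j(1-x_j^2)$. The system

$$d\boldsymbol\xi/ds=\chi(\boldsymbol\xi)\mathbf F(\boldsymbol\xi),\qquad\boldsymbol\xi(0)=\mathbf x(0),\tag{5.3}$$

is admissible, and its solution stays in the open cube. With $\tau(s)=\int_0^s\chi(\boldsymbol\xi)\,ds'$, we have $\boldsymbol\xi(s)=\mathbf x(\tau(s))$. Since $\chi$ has a positive minimum on the trajectory segment, $\tau$ reaches $T$ at a finite value $s_*$.

Apply Theorem 1 to (5.3) on $[0,s_*+1]$, with $g=x_j$ and $g=\chi$. This gives approximations $\boldsymbol\xi_N$ to $\boldsymbol\xi$ and $\chi_N$ to $\chi(\boldsymbol\xi)$, with geometrically small errors. Set $\tau_N(s)=\int_0^s\chi_N\,ds'$.

The derivative $\tau'$ has a positive minimum on this interval. So $\tau_N$ is increasing for large $N\in S$, and $\tau_N^{-1}-\tau^{-1}$ is geometrically small on $[0,T]$. Therefore $\boldsymbol\xi_N(\tau_N^{-1}(t))$ converges geometrically to $\mathbf x(t)$, uniformly on $[0,T]$. After a change of time, the method thus applies to any motion inside the cube.

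### C. Jacobi polynomials and the Schrödinger equation

Let $w$ be the normalized product of the weights $(1-x_j)^\alpha(1+x_j)^\beta$, with $\alpha,\beta>-1$. Theorem 1 holds for all cutoffs. This includes the Chebyshev polynomials of the first kind, which were excluded in [3].

Suppose that each $F_j$ is divisible by $1-x_j^2$, as in (5.3). Then

$$c=\frac{\operatorname{div}(w\mathbf F)}{2w}$$

is analytic. Integration by parts produces no boundary terms and shows that $M$ is real and antisymmetric. Each section is therefore a Schrödinger equation $i\dot y=H_Ny$, where $H_N$ is the corresponding block of $iM$. Moreover,

$$w(\mathbf x)^{1/2}(p_{\mathbf n})_t(\mathbf x)=e^{\frac12\int_0^t\operatorname{div}\mathbf F(\varphi_s\mathbf x)\,ds}\,(w^{1/2}p_{\mathbf n})(\varphi_t\mathbf x).$$

These are the amplitudes of Kowalski's state vector, Eq. (4.55) of [3].

The function $g_t$ for $g=1$ is bounded away from zero on $[0,T]\times Q$. Applying Theorem 1 with $g=1$ and $g=x_j$, we obtain

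$$x_j(t)=\lim_{N\to\infty}\Big(b_0+a_1\frac{y_{\mathbf e_j}(t)}{y_{\mathbf 0}(t)}\Big),\tag{5.4}$$

where $\mathbf e_j$ is the $j$th unit vector. The error is geometrically small on every finite time interval.

## VI. Conclusion

Classical polynomials make the matrix elements of the linearization explicit, but convergence does not depend on the polynomials being classical. Any weight positive almost everywhere gives convergence at all times, at the optimal geometric rate. For general weights, regularity is the exact condition for convergence along a set of cutoffs of density one. For general regular measures, exceptional cutoffs do occur.

The results are asymptotic in $N$ for fixed dimension and time horizon. The sections have size $N^k$, and no claim about computational complexity is made. Nonproduct measures and unbounded intervals, including the Hermite and Laguerre cases, are not treated. We also do not know whether the measure in Theorem 3 can be chosen absolutely continuous.

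## Appendix A: The projection and Fourier truncation

We prove (3.7), first for $k=1$. Let $q_n(\xi)=\int p_n(y)(\xi-y)^{-1}d\mu(y)$. Multiply the Christoffel–Darboux formula by $(x-y)/(\xi-y)$ and integrate in $y$. This gives

$$1+(x-\xi)\sum_{n<N}p_n(x)q_n(\xi)=a_N\big[p_N(x)q_{N-1}(\xi)-p_{N-1}(x)q_N(\xi)\big].\tag{A.1}$$

Let $J$ be the Jacobi matrix, indexed from $0$, and let $J^{[N]}$ be its leading $N\times N$ block. Cramer's rule and orthogonality give, respectively,

$$\kappa_N(x):=\frac{a_Np_{N-1}(x)}{p_N(x)}=a_N^2\big[(x-J^{[N]})^{-1}\big]_{N-1,N-1},\qquad G_N(x):=p_N(x)q_N(x)=\big[(x-J)^{-1}\big]_{NN}.\tag{A.2}$$

Both functions are bounded by $1/\operatorname{dist}(x,[-1,1])$. For large $N$, each of their Laurent coefficients at infinity is a fixed polynomial in finitely many $a_{N+l},b_{N+l}$. By (3.3) and Vitali's theorem, they converge to their values for the constant coefficients $a=\frac12$, $b=0$:

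$$\kappa_N(x)\to\frac1{2z},\qquad G_N(x)\to\frac1{\sqrt{x^2-1}},\tag{A.3}$$

locally uniformly outside $[-1,1]$.

Let $f$ be holomorphic near $E_\eta$, and put $h=f/p_N$. By Cauchy's formula, $\int fp_n\,d\mu=(2\pi i)^{-1}\oint fq_n\,d\xi$, where the contour is the boundary of $E_\eta$.

For $x$ outside $E_\eta$ we have $\oint f(\xi)(x-\xi)^{-1}d\xi=0$. Setting $x=\xi$ in (A.1) gives $a_Np_Nq_{N-1}=1+\kappa_NG_N$. Using these two facts and (A.1), we find

$$\frac{P_Nf(x)}{p_N(x)}=\frac1{2\pi i}\oint h(\xi)\Big[\frac1{x-\xi}-G_N(\xi)\frac{\kappa_N(x)-\kappa_N(\xi)}{x-\xi}\Big]d\xi.\tag{A.4}$$

Put $\xi=\frac12(\zeta+\zeta^{-1})$, so that $x-\xi=(z-\zeta)(z\zeta-1)/(2z\zeta)$. The first term of the kernel is

$$\frac{d\xi}{x-\xi}=\Big[\frac1{z-\zeta}-\frac1{\zeta(z\zeta-1)}\Big]d\zeta.$$

By (A.3), the second term, including its minus sign, tends to $d\zeta/[\zeta(z\zeta-1)]$. This convergence is uniform for $z,\zeta$ near the circle of radius $e^\eta$, including at $z=\zeta$. Indeed, locally uniform convergence of holomorphic functions implies that of their divided differences.

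The kernel in (A.4) is therefore $d\zeta/(z-\zeta)$ plus a continuous kernel that tends uniformly to zero. The first part extracts the negative Fourier modes of $h$. The second defines an operator on $L^2$ of the circle whose norm tends to zero.

Let $z$ approach the circle from outside. Since $W_Nf$ is a constant multiple of $z^Nh$, and $|z^N|$ is constant on the circle, we obtain (3.7) for $k=1$.

For general $k$, apply this identity in each variable in turn. The product of the $k$ operators $\Pi_N^{(j)}+K_N^{(j)}$ differs from $\Pi_N$ by $o(1)$ in norm.

## Appendix B: The invariance condition in the complex domain

We prove (3.11). Write

$$F_j=(1-x_j)A-(1+x_j)B+(x_j^2-1)Y,$$

where $A=\frac12F_j|_{x_j=-1}$ and $B=-\frac12F_j|_{x_j=1}$. The functions $A,B,Y$ are analytic and real on $Q$. The functions $A$ and $B$ do not depend on $x_j$, and they are nonnegative on $Q$ by (2.2).

With $\tau=\eta+i\theta_j$ we have $x_j=\cosh\tau$, and

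$$\sigma_j=-A\tanh(\tau/2)-B\coth(\tau/2)+Y\sinh\tau.\tag{B.1}$$

The last term is smooth in $(\eta,\boldsymbol\theta)$ and purely imaginary at $\eta=0$. Its real part is therefore at most $C\eta$.

Let $B_0(\boldsymbol\theta)$ be the value of $B$ at $x_l=\cos\theta_l$. It is smooth, periodic and nonnegative. Taylor's formula then gives Glaeser's inequality $|\nabla B_0|\le C\sqrt{B_0}$ [20]. On the torus, $x_l=\cos(\theta_l-i\eta)$. Expanding in $\eta$, we obtain

$$\operatorname{Re}B\ge B_0-C\eta^2,\qquad|\operatorname{Im}B|\le C\eta\big(\sqrt{B_0}+\eta\big).$$

Furthermore,

$$\operatorname{Re}\big[B\coth(\tau/2)\big]=\frac{\operatorname{Re}B\,\sinh\eta+\operatorname{Im}B\,\sin\theta_j}{\cosh\eta-\cos\theta_j}.$$

The numerator is at least

$$\eta B_0-C\eta^3-C\eta\big(\sqrt{B_0}+\eta\big)|\sin\theta_j|\ \ge\ -C'\eta\,(\eta^2+\sin^2\theta_j),$$

as one sees by completing the square in $\sqrt{B_0}$. The denominator is at least $\frac12(\eta^2+\sin^2\theta_j)$. Hence $\operatorname{Re}[B\coth(\tau/2)]\ge-2C'\eta$.

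Replacing $\theta_j$ by $\theta_j+\pi$ gives the same bound for $A\tanh(\tau/2)$. Substitution into (B.1) proves (3.11).
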